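\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{conjecture}[proposition]{Conjecture}
\numberwithin{equation}{section}
\renewcommand{\proofname}{\bf Proof}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{\sc On the Maximal First Steklov Eigenvalue of an Annulus with Prescribed Modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract:}
The Fraser--Schoen theorem says that the critical catenoid has the largest normalized first Steklov eigenvalue among all annuli. For each modulus $L$ at least that of the critical catenoid, Karpukhin and M\'etras found a rotationally symmetric critical metric and conjectured that it is maximal in its conformal class. We prove this conjecture. The maximum is $2\pi/(\coth L-1/L)$, and the maximizing boundary density is unique up to scaling and reflection. The proof reduces the conjecture to the positivity of the Taylor coefficients of an energy deficit along a M\"obius orbit.

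\section{Maximization problem for the Steklov eigenvalue}\label{sec:intro}

How should a given mass be spread along the rim of a weightless membrane so that its lowest tone is as high as possible? For a disc, Weinstock \cite{W} showed that an even spread is best. Once the membrane has a hole, the answer depends on the size of the hole.

Every compact Riemannian annulus is conformal to exactly one cylinder
$$\bA_L=\{(t,s): |t|\le L/2,\ s\in\bR/2\pi\mathbb Z\}.$$
We call $L$ the \textbf{modulus} and write $\Gamma_\pm=\{t=\pm L/2\}$. A \textbf{density} is a smooth positive function $\rho$ on $\partial\bA_L$. The \textbf{Steklov problem} is $\Delta\varphi=0$ in $\bA_L$, $\partial_\nu\varphi=\sigma\rho\varphi$ on $\partial\bA_L$, with $\nu$ the outer normal. Its first positive eigenvalue is
\begin{equation}\label{eq:Rayleigh}
\sigma_1(\rho)=\min\left\{\frac{\int_{\bA_L}|\nabla\varphi|^2}{\int_{\partial\bA_L}\varphi^2\rho\,ds}\;:\;\int_{\partial\bA_L}\varphi\rho\,ds=0\right\}.
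\end{equation}
For a metric $e^{2\omega}(dt^2+ds^2)$ and $\rho=e^\omega$, this is the usual first Steklov eigenvalue, and $\int\rho\,ds$ is the boundary length. The \textbf{first conformal Steklov eigenvalue} is
$$\Sigma_1(L):=\sup_\rho\ \sigma_1(\rho)\int_{\partial\bA_L}\rho\,ds .$$

\subsection{The critical modulus}

Let $L_*\approx2.399$ be the positive root of $L=2\coth(L/2)$; note that $L_*>2$. This is the modulus of the critical catenoid. Fraser and Schoen first treated rotationally symmetric metrics \cite{FS11}. They then proved \cite{FS16} that
$$\Sigma_1(L)\le\Sigma_1(L_*)=8\pi/L_*\qquad\text{for all }L.$$
It is also known that $\Sigma_1(L)>2\pi$ for all $L$ \cite{MP}, and that this strict inequality gives a maximizing density \cite{P}. To our knowledge, $\Sigma_1(L)$ has not been computed for any $L\ne L_*$.

\subsection{Symmetric candidates for $L\ge L_*$}

Throughout the paper,
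$$C:=\cosh L,\qquad S:=\sinh L,\qquad \kappa:=\coth L-1/L\in(0,1).$$
As $\alpha$ and $\beta$ range over positive numbers with sum $L$, the product $\sinh\alpha\sinh\beta$ ranges over $(0,\sinh^2(L/2)]$. Hence, exactly when $L\ge L_*$, there are unique $0<\alpha\le\beta$ with
\begin{equation}\label{eq:ab}
\alpha+\beta=L,\qquad \sinh\alpha\,\sinh\beta=S/L .
\end{equation}
Let $\rho_L$ be the density equal to $\tanh\beta$ on $\Gamma_+$ and to $\tanh\alpha$ on $\Gamma_-$. Let $\tilde\rho_L$ be its reflection under $t\mapsto-t$. The two coincide only when $L=L_*$.

The first eigenvalue of $\rho_L$ is triple. Karpukhin and M\'etras \cite{KM} observed that its eigenfunctions give a free boundary harmonic map into the unit ball of $\bR^3$, so that $\rho_L$ is critical in its conformal class. They proposed the following.

\begin{conjecture}[{\cite[Conjecture 1]{KM}}]\label{conj}
For every $L\ge L_*$, the supremum $\Sigma_1(L)$ is attained by $\rho_L$.
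\end{conjecture}

\subsection{This paper}

Our plan is taken from Yu and Chen \cite{YC}, who studied the isoperimetric ratio along the M\"obius orbit of the Clifford torus. They cut the orbit down to its shape parameter, expanded area and volume around the symmetric shape, and reduced their inequality to the positivity of the Taylor coefficients of one auxiliary function. (That positivity was later proved in \cite{MM}; see also \cite{BY}.) We apply this plan to an annulus in $\bS^2$, in four steps.

\begin{itemize}
\item[I.] Describe the M\"obius images of the annulus by two shape parameters $(\theta,p)$, where $p=0$ corresponds to the rotationally symmetric images.

\item[II.] Extend the boundary values of each image harmonically to $\bA_L$, and expand the Dirichlet energy $\cE$ of the extension in $p$.

\item[III.] Show that a suitably normalized deficit of $\cE$ has positive Taylor coefficients in $p$. This gives
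$$\cE\le\frac{2\pi}{\kappa+p}.$$

\item[IV.] Use Hersch's balancing argument \cite{H} to bound $\sigma_1(\rho)\int\rho$ by $\cE$, and examine the cases of equality and near equality.
\end{itemize}

The ingredients of Step IV are standard. Conformal maps into $\bS^2$ were used as Steklov test maps by Kokarev \cite{Ko}, and harmonic extensions of balanced maps appear in \cite{FS11}. The new point is the sharp estimate on the whole orbit in Step III. Its closest predecessor is Bryant's computation of the conformal area of tori \cite{B}. The outcome is:

\begin{theorem}\label{thm:main}
Let $L\ge L_*$. Every density on $\partial\bA_L$ satisfies
\begin{equation}\label{eq:main}
\sigma_1(\rho)\int_{\partial\bA_L}\rho\,ds\ \le\ \frac{2\pi}{\coth L-1/L},
\end{equation}
with equality if and only if $\rho$ is a constant multiple of $\rho_L$ or of $\tilde\rho_L$. In particular, Conjecture~\ref{conj} is true.
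\end{theorem}

For $L>L_*$ we also prove that almost maximal densities are close to $\rho_L$ or $\tilde\rho_L$; see Theorem~\ref{thm:stab}.

\section{Step I: Shapes of M\"obius images}\label{sec:I}

Identify $\bA_L$ with $\{r_-\le|\zeta|\le r_+\}\subset\mathbb C$, where $\zeta=e^{t+is}$ and $r_\pm=e^{\pm L/2}$. Let
$$\iota(\zeta)=\frac{(2\zeta,\ |\zeta|^2-1)}{|\zeta|^2+1}\in\bS^2$$
be the inverse stereographic projection. If $\gamma$ is an orientation-preserving M\"obius transformation of $\bS^2$, then after a rotation of $\bS^2$ the map $\gamma\circ\iota$ becomes
$$\Phi(\zeta)=\iota\Big(\frac{\zeta-a}{h}\Big),\qquad a\in\mathbb C,\quad h>0 .$$
A rotation of the annulus makes $a$ real and nonnegative, and we assume this from now on. The formula for the chordal distance gives
\begin{equation}\label{eq:chord}
|\Phi(\zeta)-\Phi(\zeta')|^2=\lambda(\zeta)\lambda(\zeta')\,|\zeta-\zeta'|^2,\qquad \lambda(\zeta)=\frac{2h}{h^2+|\zeta-a|^2}.
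\end{equation}

On each boundary circle, $\lambda$ is a multiple of a Poisson kernel. Indeed, since $h^2+a^2+r_\pm^2>2ar_\pm$, there are unique $c_\pm>0$ and $q_\pm\in[0,1)$ with
\begin{equation}\label{eq:w}
w_\pm(s):=r_\pm\lambda(r_\pm e^{is})=\frac{c_\pm}{1-2q_\pm\cos s+q_\pm^2}=\frac{c_\pm}{1-q_\pm^2}\sum_{n\in\mathbb Z}q_\pm^{|n|}e^{ins}.
\end{equation}
Define the shape parameters $\theta$ and $p$, and a factor $c$, by
$$e^\theta=c_+/c_-,\qquad p=q_+q_-,\qquad c^2=c_+c_-,\quad c>0.$$
We shall use the abbreviations
$$Y:=2(C-\cosh\theta),\qquad \Pi:=1-2Cp+p^2,\qquad \Theta:=1-2p\cosh\theta+p^2 .$$
They satisfy
\begin{equation}\label{eq:diff}
\Theta=\Pi+pY .
\end{equation}

\begin{lemma}\label{lem:shape}
We have $|\theta|<L$ and $0\le p<e^{-L}$, and $Y$, $\Pi$, $\Theta$ are positive. Moreover,
\begin{equation}\label{eq:shape}
c_\pm=c\,e^{\pm\theta/2},\qquad q_\pm=\sqrt p\,e^{\pm\theta/2},\qquad c^2=\frac{Y\Pi}{S^2}.
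\end{equation}
The pair $(a,h)$ is a smooth function of $(\theta,\sqrt p)$, and $a=0$ exactly when $p=0$.
\end{lemma}

\begin{proof}
Put $X=(h^2+a^2)/(2h)$ and $X'=1/(2h)$. Since $r_+r_-=1$, taking reciprocals in \eqref{eq:w} gives
$$\frac{q_\pm}{c_\pm}=\frac{a}{2h},\qquad \frac{1+q_\pm^2}{c_\pm}=Xr_\mp+X'r_\pm .$$
The first pair of equations gives the formula for $q_\pm$, and also $a=2h\sqrt p/c$. The second pair is a linear system for $X$ and $X'$. With $m_\pm=\sinh\frac{L\pm\theta}{2}$, its solution is
\begin{equation}\label{eq:XX}
cSX=m_++p\,m_-,\qquad cSX'=m_-+p\,m_+ .
\end{equation}
Now $XX'=\frac14+\frac{a^2}{4h^2}=\frac14+\frac{p}{c^2}$. Multiplying the two equations in \eqref{eq:XX}, we get
$$\tfrac14c^2S^2=m_+m_-(1+p^2)+p\,(m_+^2+m_-^2-S^2).$$
Here $m_+m_-=Y/4$ and $m_+^2+m_-^2-S^2=C\cosh\theta-C^2=-CY/2$. Hence $c^2S^2=Y\Pi$.

In particular, $Y$ and $\Pi$ are nonzero and have the same sign. This sign is positive, because
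$$\Pi+pY=\Theta=(1-q_+^2)(1-q_-^2)>0.$$
So $|\theta|<L$. As $p<1$ and $\Pi=(1-pe^{L})(1-pe^{-L})>0$, we also get $p<e^{-L}$. The last statement of the lemma follows from $h=1/(2X')$, $a=2h\sqrt p/c$, \eqref{eq:shape} and \eqref{eq:XX}.
\end{proof}

\section{Step II: Power series for the energy}\label{sec:II}

Let $f$ be harmonic on $\bA_L$, possibly vector valued. Write its boundary values as $f|_{\Gamma_\pm}=\sum_n\hat f_\pm(n)e^{ins}$. Separation of variables gives
\begin{equation}\label{eq:DtN}
\frac1{2\pi}\int_{\bA_L}|\nabla f|^2=\frac{|\hat f_+(0)-\hat f_-(0)|^2}{L}
+\sum_{n\ne0}\frac{n}{\sinh nL}\Big[\big(|\hat f_+(n)|^2+|\hat f_-(n)|^2\big)\cosh nL-2\operatorname{Re}\,\hat f_+(n)\cdot\overline{\hat f_-(n)}\Big].
\end{equation}

Let $U:\bA_L\to\bR^3$ be the harmonic map that agrees with $\Phi$ on $\partial\bA_L$, and let
$$\cE:=\int_{\bA_L}|\nabla U|^2 .$$

\begin{proposition}\label{prop:E}
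In terms of the shape parameters,
\begin{equation}\label{eq:E}
\frac{\cE}{2\pi c^2}=\frac{Y}{L\Theta}+2\sum_{n\ge1}\frac{n\,p^{n-1}}{\sinh nL}\Big(\cosh n\theta\,\cosh nL-\frac{\Pi}{\Theta}\Big).
\end{equation}
\end{proposition}

\begin{proof}
For $i,j\in\{+,-\}$, let $C_{ij}=1$ if $i=j$ and $C_{ij}=C$ otherwise. Since $|\Phi|=1$, \eqref{eq:chord} gives
$$\Phi(r_ie^{is})\cdot\Phi(r_je^{is'})=1-w_i(s)\,w_j(s')\,\big(C_{ij}-\cos(s-s')\big).$$
The coefficient of $e^{in(s-s')}$ on the left is $G_{ij}(n):=\hat U_i(n)\cdot\overline{\hat U_j(n)}$. We compute it on the right from \eqref{eq:w}. With $R_i=c_i/(1-q_i^2)$ and $x=q_iq_j$, the result is
$$G_{ij}(0)=1-R_iR_j(C_{ij}-x),\qquad G_{ij}(n)=\tfrac12R_iR_j\,x^{|n|-1}(1-2C_{ij}x+x^2)\quad(n\ne0).$$

By Lemma~\ref{lem:shape}, $R_+R_-=c^2/\Theta$. So for $n\ge1$,
$$G_{++}(n)+G_{--}(n)=c^2p^{n-1}\cosh n\theta,\qquad 2G_{+-}(n)=c^2p^{n-1}\,\Pi/\Theta,$$
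and the same values occur for $-n$. For $n=0$,
$$G_{++}(0)+G_{--}(0)-2G_{+-}(0)
=c^2\Big(-\frac{e^\theta}{1-pe^{\theta}}-\frac{e^{-\theta}}{1-pe^{-\theta}}+\frac{2(C-p)}{\Theta}\Big)=\frac{c^2Y}{\Theta}.$$
Substituting into \eqref{eq:DtN} gives \eqref{eq:E}.
\end{proof}

\section{Step III: Reduction to positivity}\label{sec:III}

\subsection{The deficit}

Put
\begin{equation}\label{eq:A}
A:=\frac{Y(1-p^2)}{S\,\Theta}>0 .
\end{equation}
When $p=0$, we have $A=Y/S$ and \eqref{eq:E} reduces to $\cE/2\pi=2A-\kappa A^2$. This suggests comparing $\cE/2\pi$ with the same quadratic for all $p$. We therefore define
\begin{equation}\label{eq:D}
D:=\frac{\Theta}{c^2Y}\Big(2A-\kappa A^2-\frac{\cE}{2\pi}\Big),
\end{equation}
and expand $D$ in powers of $p$ with $\theta$ fixed. All series below converge for $0\le p<e^{-L}$.

\subsection{Power series at $p=0$}

We start from the generating functions
\begin{equation}\label{eq:K}
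K_L:=\frac{1-p^2}{\Pi}=1+2\sum_{n\ge1}\cosh(nL)\,p^n,\qquad
K_\theta:=\frac{1-p^2}{\Theta}=1+2\sum_{n\ge1}\cosh(n\theta)\,p^n .
\end{equation}
Let
$$T_n:=\frac{\cosh nL-\cosh n\theta}{C-\cosh\theta}\ge0,$$
so that $T_0=0$ and $T_1=1$. Subtracting the two series in \eqref{eq:K} and using \eqref{eq:diff} gives
$$\frac{1-p^2}{\Pi\Theta}=\sum_{n\ge1}T_np^{n-1}.$$
Multiply this identity by $\Theta$, and then by $1-p^2$. Writing $K_LK_\theta=\sum_{n\ge0}b_np^n$, we get $b_0=1$ and, for $n\ge1$,
\begin{equation}\label{eq:rec}
T_{n+1}-2\cosh\theta\;T_n+T_{n-1}=2\cosh nL,\qquad b_n=T_{n+1}-T_{n-1}.
\end{equation}
Finally, differentiating $\sum_{n\ge1}\sinh(nL)p^n=Sp/\Pi$ gives
\begin{equation}\label{eq:sinh}
\sum_{n\ge1}n\sinh(nL)\,p^{n-1}=\frac{S(1-p^2)}{\Pi^2}.
\end{equation}

\begin{lemma}\label{lem:coef}
Let $t_0=0$ and $t_n=nT_n\,e^{-nL}/\sinh nL$ for $n\ge1$. Then $D=\sum_{n\ge1}d_np^n$, where
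\begin{equation}\label{eq:dn}
d_n=(1-\kappa)\,b_n+2ne^{-nL}-\frac{2n}{\sinh nL}+t_{n+1}-2\cosh\theta\;t_n+t_{n-1}.
\end{equation}
\end{lemma}

\begin{proof}
We proceed in 3 steps.

\medskip\noindent
$1^\circ$ In \eqref{eq:E}, substitute $\Pi/\Theta=1-pY/\Theta$ and
$$\frac{\cosh n\theta\,\cosh nL-1}{\sinh nL}=\sinh nL-\frac Y2\,T_n\coth nL .$$
By \eqref{eq:sinh}, this gives
$$\frac{\cE}{2\pi c^2}=\frac{Y}{L\Theta}+\frac{2S(1-p^2)}{\Pi^2}-Y\sum_{n\ge1}nT_n\coth(nL)\,p^{n-1}+\frac{Y}{\Theta}\sum_{n\ge1}\frac{2n\,p^n}{\sinh nL}.$$

\medskip\noindent
$2^\circ$ By \eqref{eq:shape} and \eqref{eq:A},
$$\frac{2A}{c^2}=\frac{2S(1-p^2)}{\Pi\Theta},\qquad \frac{A^2}{c^2}=\frac{Y}{\Theta}\,K_LK_\theta .$$
By \eqref{eq:diff} and \eqref{eq:sinh},
$$\frac{2S(1-p^2)}{\Pi\Theta}-\frac{2S(1-p^2)}{\Pi^2}=-\frac Y\Theta\sum_{n\ge1}2n\sinh(nL)\,p^n .$$
Inserting these and $1^\circ$ into \eqref{eq:D}, we obtain
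\begin{equation}\label{eq:Dseries}
D=\Theta\sum_{n\ge1}nT_n\coth(nL)\,p^{n-1}-\sum_{n\ge1}2n\Big(\sinh nL+\frac1{\sinh nL}\Big)p^n-\frac1L-\kappa\sum_{n\ge0}b_np^n .
\end{equation}

\medskip\noindent
$3^\circ$ The constant term of \eqref{eq:Dseries} is $\coth L-1/L-\kappa=0$. For the other terms, note that $nT_n\coth nL=nT_n+t_n$. By \eqref{eq:rec},
$$(n+1)T_{n+1}-2\cosh\theta\;nT_n+(n-1)T_{n-1}=2n\cosh nL+b_n .$$
So for $n\ge1$ the coefficient of $p^n$ in the first term of \eqref{eq:Dseries} is
$$2n\cosh nL+b_n+t_{n+1}-2\cosh\theta\;t_n+t_{n-1}.$$
Since $\cosh nL-\sinh nL=e^{-nL}$, formula \eqref{eq:dn} follows.
\end{proof}

\subsection{Positivity}

\begin{lemma}\label{lem:pos}
If $L\ge2$ and $|\theta|<L$, then $d_n\ge b_n/(2L)>0$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Both series in \eqref{eq:K} have positive coefficients, so $b_n\ge2\cosh nL\ge2C$. We compare the two negative terms in \eqref{eq:dn} with $b_n$. Since $\sinh nL\ge nS$,
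$$\frac{2n}{\sinh nL}\le\frac2S\le\frac{b_n}{CS}.$$
By Cauchy's mean value theorem, $T_n=n\sinh(n\xi)/\sinh\xi$ for some $\xi\in(|\theta|,L)$. This quotient is nondecreasing in $\xi>0$, so $T_n\le n\sinh(nL)/S$. Also $n^2\le4^{n-1}\le e^{(n-1)L}$. Hence $t_n\le n^2e^{-nL}/S\le e^{-L}/S$, and
$$2\cosh\theta\;t_n\le b_n\,\frac{e^{-L}}{S}.$$
Now use $1-\kappa=1/L-e^{-L}/S$, and drop the remaining nonnegative terms in \eqref{eq:dn}:
$$\frac{d_n}{b_n}\ge\frac1L-\frac{2e^{-L}}{S}-\frac1{CS}
=\frac1L-\frac{4}{e^{2L}-1}-\frac{4}{e^{2L}-e^{-2L}}\ge\frac1L-\frac{8}{e^{2L}-1}.$$
The right-hand side is at least $1/(2L)$, because $e^{2L}-1\ge16L$ for $L\ge2$.
\end{proof}

\begin{theorem}\label{thm:orbit}
If $L\ge2$, then on the whole M\"obius orbit
\begin{equation}\label{eq:orbit}
\frac{\cE}{2\pi}\ \le\ 2A-(\kappa+p)A^2\ \le\ \frac1{\kappa+p}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:coef} and \ref{lem:pos}, and since $K_\theta\ge1$,
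$$D\ge\frac{K_LK_\theta-1}{2L}\ge\frac{K_\theta(K_L-1)}{2L}=\frac{(1-p^2)\,p\,(C-p)}{L\,\Theta\,\Pi}.$$
Multiply by $c^2Y/\Theta=Y^2\Pi/(S^2\Theta)$. By \eqref{eq:A} and \eqref{eq:D},
$$2A-\kappa A^2-\frac{\cE}{2\pi}\ \ge\ \frac{C-p}{L(1-p^2)}\;pA^2 .$$
As $C-p>C-e^{-L}=S>L$, the right-hand side is at least $pA^2$. The second inequality in \eqref{eq:orbit} follows by maximizing the quadratic in $A$.
\end{proof}

\section{Step IV: From the orbit to the eigenvalue}\label{sec:IV}

\subsection{The symmetric densities}

The next lemma is known \cite{FS11,KM}. We prove it to fix the normalization.

\begin{lemma}\label{lem:sym}
For $L\ge L_*$, we have $\sigma_1(\rho_L)=1$ and $\int\rho_L\,ds=2\pi/\kappa$.
\end{lemma}

\begin{proof}
By \eqref{eq:ab}, $\cosh\alpha\cosh\beta=C-S/L$. Hence
\begin{equation}\label{eq:sumprod}
\tanh\alpha+\tanh\beta=\frac{S}{C-S/L}=\frac1\kappa,\qquad \coth\alpha+\coth\beta=L .
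\end{equation}
The first identity gives the total mass.

Since $\rho_L$ is constant on each circle, the eigenvalue problem splits into Fourier modes. Mode $0$ has the eigenvalues $0$ and $(\coth\alpha+\coth\beta)/L=1$. By \eqref{eq:DtN}, the energy in the modes $\pm n$, $n\ge1$, is given by the matrix
$$\Lambda_n=\frac{n}{\sinh nL}\begin{pmatrix}\cosh nL&-1\\-1&\cosh nL\end{pmatrix}.$$
The matrix $\Lambda_1-\operatorname{diag}(\tanh\beta,\tanh\alpha)$ annihilates the positive vector $(\cosh\beta,\cosh\alpha)$, which comes from the harmonic function $\cosh\big(t+\frac{\beta-\alpha}2\big)e^{is}$. Its off-diagonal entries are negative, so its diagonal entries are positive and it is positive semidefinite. Finally, $\Lambda_n\ge\Lambda_1$, because $\Lambda_n$ has the eigenvalues $n\tanh(nL/2)$ and $n\coth(nL/2)$ on the fixed vectors $(1,1)$ and $(1,-1)$, and both increase with $n$. Thus no eigenvalue lies in $(0,1)$.
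\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We use Hersch's lemma in the following form (\cite{H}; see \cite[Corollary 5]{La}): \emph{for every finite nonzero Borel measure $\mu$ on $\bS^2$ without atoms, there is an orientation-preserving M\"obius transformation $\gamma$ with $\int\gamma\,d\mu=0$.}

Let $\rho$ be a density, scaled so that $\sigma_1(\rho)=1$. Apply the lemma to the image of $\rho\,ds$ under $\iota$. After rotating $\bS^2$ and $\bA_L$, which affects none of our assertions, we obtain a map $\Phi$ as in Section~\ref{sec:I} whose harmonic extension $U$ satisfies
$$\int_{\partial\bA_L}U\rho\,ds=0,\qquad |U|=1\ \text{ on }\partial\bA_L .$$
Insert the three components of $U$ into \eqref{eq:Rayleigh} and add. Since $L\ge L_*>2$, Theorem~\ref{thm:orbit} applies and gives
\begin{equation}\label{eq:chain}
\int_{\partial\bA_L}\rho\,ds\ \le\ \cE\ \le\ \frac{2\pi}{\kappa}-2\pi\Big[\kappa\Big(A-\frac1\kappa\Big)^2+pA^2\Big].
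\end{equation}
This proves \eqref{eq:main}. By Lemma~\ref{lem:sym}, equality holds for $\rho_L$ and $\tilde\rho_L$.

Conversely, suppose that equality holds. Then $p=0$ and $A=1/\kappa$. Moreover, each component of $U$ attains the minimum in \eqref{eq:Rayleigh}, so
\begin{equation}\label{eq:EL}
\partial_\nu U=\rho\,U,\qquad\text{and hence}\qquad \rho=U\cdot\partial_\nu U\quad\text{on }\partial\bA_L .
\end{equation}
By Lemma~\ref{lem:shape}, $a=0$. Therefore $U=(f(t)\cos s,\,f(t)\sin s,\,g(t))$, where $g$ is affine and not constant. By \eqref{eq:EL}, $\rho$ equals a constant $\rho_\pm$ on $\Gamma_\pm$, and $g(\pm L/2)=\pm g'/\rho_\pm$. Subtracting the last two equations gives the first identity below, and the total mass gives the second:
$$\frac1{\rho_+}+\frac1{\rho_-}=L,\qquad \rho_++\rho_-=\frac1\kappa .$$
These determine the sum and the product of $\rho_+$ and $\rho_-$. By \eqref{eq:sumprod}, $\{\rho_+,\rho_-\}=\{\tanh\alpha,\tanh\beta\}$. \qed

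\subsection{Stability}

For a function $f$ on $\partial\bA_L$, let
$$\|f\|_{-1/2}:=\sup\Big\{\int_{\partial\bA_L}f\varphi\,ds\;:\;\|\varphi\|_{H^1(\bA_L)}\le1\Big\}.$$
The duality argument in $1^\circ$ below is the one used for Laplace eigenvalues in \cite{KNPS}.

\begin{theorem}\label{thm:stab}
For each $L>L_*$ there are $\delta_L,M_L>0$ with the following property. If $\sigma_1(\rho)=1$ and $\delta:=2\pi/\kappa-\int\rho\,ds\le\delta_L$, then
$$\min\big\{\|\rho-\rho_L\|_{-1/2},\ \|\rho-\tilde\rho_L\|_{-1/2}\big\}\le M_L\sqrt\delta .$$
\end{theorem}

\begin{proof}
Let $U$ be the balanced map above, and put $\rho_U=U\cdot\partial_\nu U$. All implied constants depend only on $L$.

\medskip\noindent
$1^\circ$ The form $B(v,v')=\int_{\bA_L}\nabla v\cdot\nabla v'-\int_{\partial\bA_L}v\cdot v'\rho\,ds$ is nonnegative on maps with $\rho$-mean zero. By \eqref{eq:chain}, $B(U,U)\le\delta$. Also $B(U,v)=0$ for constant $v$. Subtracting the $\rho$-mean from $v$ and using the Cauchy--Schwarz inequality, we get $|B(U,v)|\le\sqrt\delta\,\|\nabla v\|_{L^2}$ for all $v$. For $v=\varphi U$, Green's formula gives $B(U,v)=\int(\rho_U-\rho)\varphi\,ds$. Hence
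\begin{equation}\label{eq:dual}
\|\rho-\rho_U\|_{-1/2}=O\big(\sqrt\delta\,\|U\|_{C^1}\big).
\end{equation}

\medskip\noindent
$2^\circ$ By \eqref{eq:chain}, for small $\delta$ we have $A=1/\kappa+O(\sqrt\delta)$ and $p=O(\delta)$. Then $\Theta=1+O(\delta)$, and \eqref{eq:A} gives
$$\cosh\theta=C-\frac{S}{2\kappa}+O(\sqrt\delta).$$
By \eqref{eq:EL}, each of the densities $\rho_L$ and $\tilde\rho_L$ equals $\rho_U$ for a map with $p=0$ and $\cosh\theta=C-S/(2\kappa)$. These densities are distinct when $L>L_*$. So the equation for $\theta$ has two distinct roots $\pm\theta_*\in(-L,L)$, one for each density. It follows that $(\theta,\sqrt p)$ lies within $O(\sqrt\delta)$ of $(\theta_*,0)$ or of $(-\theta_*,0)$.

By Lemma~\ref{lem:shape}, $U$ depends smoothly on $(\theta,\sqrt p)$ near these two points. Thus $\|U\|_{C^1}=O(1)$, and $\rho_U$ is uniformly within $O(\sqrt\delta)$ of $\rho_L$ or of $\tilde\rho_L$. Together with \eqref{eq:dual}, this proves the theorem.
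\end{proof}

\section{Final Remarks}\label{sec:final}

Theorem~\ref{thm:main} shows that $\Sigma_1(L)$ decreases strictly from the catenoid value $8\pi/L_*$ to the disc value $2\pi$ as $L$ runs over $[L_*,\infty)$, with
$$\Sigma_1(L)=\frac{2\pi L}{L-1}+O(e^{-2L}).$$
It also gives a Weinstock inequality for domains with a hole. If a smooth bounded planar domain $\Omega$ is conformal to $\{r<|\zeta|<1\}$ with $r\le e^{-L_*}\approx0.09$, then
$$\sigma_1(\Omega)\,|\partial\Omega|\le2\pi\Big(\frac{1+r^2}{1-r^2}-\frac1{\ln(1/r)}\Big)^{-1}.$$

It was not clear in advance that one M\"obius orbit would suffice. For the analogous Laplace problem on tori, Morozov \cite{Mo} found conformal transformations that increase the energy of his candidate maps. Our argument transforms only the boundary values and then extends them harmonically, and Theorem~\ref{thm:orbit} shows that nothing is lost along the resulting family.

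The range $L<L_*$ lies outside Conjecture~\ref{conj}, and we do not determine $\Sigma_1(L)$ there. In that range \eqref{eq:ab} has no solution, and the second variation analysis of Karpukhin \cite{Ka} shows that the flat metric is not maximal. It would be interesting to know whether a larger family of test maps leads again to a positivity problem.

\end{document}
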